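\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\II}{{I\!I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title[Entire spacelike MCF]{A short proof of long-time existence for entire spacelike mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lambert and Lotay that every smooth entire spacelike graph in $\R^{n,m}$ can be evolved by mean curvature flow for all time. The gradient estimate is deduced from a universal curvature bound by a first derivative test, and no boundary value problem is needed. The solution obtained is smooth up to the initial time even if the initial mean curvature is unbounded.
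\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Mean curvature flow (MCF) of $n$-dimensional spacelike submanifolds of the pseudo-Euclidean space $\R^{n,m}$ differs from its Euclidean counterpart by a sign, and this sign makes the curvature decay. What can go wrong instead is that the tangent planes approach the light cone, where the equation ceases to be uniformly parabolic. Lambert and Lotay \cite{LL} proved that every entire spacelike graph nevertheless admits a flow for all time, in any codimension and with no hypothesis at infinity. They deduced long-time existence for the $\mathrm{G}_2$-Laplacian flow on semi-flat coassociative $T^4$-fibrations over $\R^3$.

Their proof estimates the gradient first and the curvature second. In this article we show that the theorem becomes much easier if this order is reversed.

\subsection{Main results}
The graph of $u:\R^n\to\R^m$ has induced metric $g_{ij}=\delta_{ij}-D_iu\cdot D_ju$, so it is \emph{spacelike} exactly when the operator norm $\|Du\|$ is less than $1$ at each point. The spacelike graphs $M_t$ of $u(\cdot,t)$ move by MCF, starting at the graph $M_0$ of $u_0$, when
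\begin{equation}\label{eq:MCF}
\begin{cases}
\partial_tu=g^{ij}(Du)D^2_{ij}u&\text{on }\R^n\times[0,T),\\
u(\cdot,0)=u_0&\text{on }\R^n.
\end{cases}
\end{equation}

For hypersurfaces, the study of this flow goes back to Ecker and Huisken \cite{EH}, and entire graphs were treated by Ecker \cite{Ecker}. In higher codimension, Xin \cite{Xin} considered complete submanifolds with bounded Gauss image, whilst Li and Salavessa \cite{LS} and Guilfoyle and Klingenberg \cite{GK} considered compact ones. Work since \cite{LL} includes weak flows with boundary \cite{Hervas} and uniformly spacelike entire curves in $\R^{2,k}$ \cite{VZ}. For general entire graphs we know of no proof of existence other than that in \cite{LL}.

\subsubsection*{Entire graphs} We shall prove the following.

\begin{theorem}\label{thm:main}
Let $u_0:\R^n\to\R^m$ be smooth with spacelike graph $M_0$.
\begin{enumerate}[(a)]
\item Problem \eqref{eq:MCF} has a spacelike solution $u\in C^\infty(\R^n\times[0,\infty))$ with
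\[\|u(x,t)-u_0(x)\|\leq\sqrt{2nt}.\]
\item If $\|H\|^2\leq C_H$ on $M_0$ for some $C_H>0$, then this solution satisfies
\[\|H\|^2\leq\frac{1}{C_H^{-1}+\frac2nt}\quad\text{on }M_t\text{ for all }t\geq0.\]
\end{enumerate}
\end{theorem}

\noindent This contains \cite[Theorem 1.3]{LL} and its detailed form \cite[Theorem 5.2]{LL}. It is a little stronger: there, smoothness up to $t=0$ is obtained only under the hypothesis of (b), and the bound in (b) has $C_H+1$ in place of $C_H$.

\subsubsection*{The gradient estimate}
We approximate $u_0$ by periodic maps. For a periodic solution, the maximum principle gives at once that
\begin{equation}\label{eq:two}
|X-P|^2\geq-2nt\quad\text{and}\quad\|\II\|^2\leq\frac m{2t}\qquad\text{for }X\in M_t,\ P\in M_0,
\end{equation}
where $|\cdot|^2$ is the quadratic form of $\R^{n,m}$ and $\II$ is the second fundamental form. Our main observation is that these two inequalities, used at one fixed time, already imply
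\begin{equation}\label{eq:grad}
\sqrt{1-\|Du(x,t)\|^2}\ \geq\ c(n,m)\Big(1-\max_{|y-x|\leq\sqrt t}\|Du_0(y)\|\Big).
\end{equation}
This estimate involves $u_0$ only near $x$ and does not degenerate as $t\to0$, so part (a) follows by a routine compactness argument.

\subsection{Relation to earlier arguments}
The proof in \cite{LL} approximates by Neumann problems on balls. Solving these requires a boundary curvature estimate for a perturbed second fundamental form \cite[Section 6]{LL}. The interior gradient bounds come from evolution equations for two kinds of gradient function, an eigenvalue inequality of Bartnik \cite{Bartnik} and three localised maximum principle arguments \cite[Sections 3--4]{LL}, with separate cases according to whether $H$ is initially bounded.

None of this is needed below. In particular, we never compute the evolution of a gradient function. Beyond the maximum principle, the only PDE results we quote are short-time existence on a torus and the Schauder estimates for a scalar linear equation. The Neumann and Dirichlet theorems of \cite{LL} are of independent interest, and are neither used nor reproved here.

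Several of our ingredients are known, and we include their proofs for completeness. The first inequality in \eqref{eq:two} is the quasi-sphere barrier of \cite{LL}, used for hypersurfaces in \cite{Ecker}. The second appears in \cite[Proposition 8.3]{LL}, where it is derived after the gradient bound. In the elliptic theory, Cheng and Yau \cite{CY} obtained curvature bounds independent of the gradient and estimated $\nabla|X|^2$ in terms of $|X|^2$; Lemma \ref{lem:key} is an elementary estimate of the latter type. A priori bounds of this kind are used to prevent degeneration in \cite{Treibergs,LTW,SST}. The sources for the proof of part (b) are given in Section \ref{s:H}.

\subsection{Summary}
Sections \ref{s:prelim}--\ref{s:entire} prove Theorem \ref{thm:main}(a), and with it \cite[Theorem 1.3]{LL}.
\begin{itemize}
\item Section \ref{s:prelim} fixes notation, and Section \ref{s:evol} records the standard evolution equations.
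\item Section \ref{s:local} proves \eqref{eq:two} and \eqref{eq:grad}, and deduces higher order estimates.
\item Section \ref{s:entire} solves the periodic problem and passes to the limit.
\end{itemize}
\noindent Section \ref{s:H} proves Theorem \ref{thm:main}(b) by comparing the flow with its translates in time.

\section{Preliminaries}\label{s:prelim}

We begin with our conventions, which largely agree with those of \cite{LL}.

\subsection{Basic notation}
On $\R^{n,m}=\R^n\oplus\R^m$ we put $\ip{(x,z)}{(y,w)}=x\cdot y-z\cdot w$ and $|Y|^2=\ip YY$, which may have either sign. On a negative definite subspace, such as $\R^m$ or a normal space of a spacelike graph, $\|Y\|=\sqrt{-|Y|^2}$ is a Euclidean norm. We write $Y^\top$ and $Y^\perp$ for the tangential and normal parts of $Y$, and $\|\II\|^2=\sum_{i,j}\|\II(E_i,E_j)\|^2$ for an orthonormal tangent basis $E_i$. The ball of radius $R$ about $0\in\R^n$ is $B_R$.

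Subscripts on $u$ and on the position vector $X(x,t)=(x,u(x,t))$ denote partial derivatives (except in $u_0$), and repeated indices are summed. A \emph{solution} is always spacelike and smooth up to $t=0$. It is \emph{periodic} if $u$ is invariant under translation of $x$ by $\ell\mathbb Z^n$ for some $\ell>0$.

\subsection{Curvature}
For $z,w\in\R^m\subset\R^{n,m}$, subtracting tangential parts gives
\begin{equation}\label{eq:normal}
-\ip{z^\perp}{w^\perp}=z\cdot w+g^{pq}(z\cdot u_p)(w\cdot u_q).
\end{equation}
In particular $\|z^\perp\|\geq\|z\|$. Since $\II(X_i,X_j)=u_{ij}^\perp$ and $X_t^\perp=u_t^\perp$, the system in \eqref{eq:MCF} is therefore equivalent to $X_t^\perp=H$. Since $|X_i|^2\leq1$, we also have
\begin{equation}\label{eq:hess}
\|u_{ij}\|\leq\|\II(X_i,X_j)\|\leq\|\II\|.
\end{equation}

\subsection{The heat operator}
Let $\frac d{dt}$ denote differentiation along the \emph{normal trajectories} of the flow, on which $\frac{dX}{dt}=H$; these exist locally. Let $\Delta$ be the Laplacian of $M_t$ and put $\LL=\frac d{dt}-\Delta$. As $\Delta X=H$ we have $\LL X=0$. In particular $\LL x^i=0$, so by the chain rule
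\begin{equation}\label{eq:L}
\LL=\partial_t-g^{ij}D^2_{ij}\quad\text{in the coordinates }(x,t).
\end{equation}

\section{Evolution equations}\label{s:evol}

We need to follow only the distance from a point and the curvature along the flow.

\subsection{Distance from a point}
For fixed $P\in\R^{n,m}$, the identity $\LL X=0$ gives
\begin{equation}\label{eq:dist}
\LL|X-P|^2=-2g^{ij}\ip{X_i}{X_j}=-2n.
\end{equation}

\subsection{Curvature quantities}
The next inequalities are well known \cite{Xin,LS,LL}. The one for $H$ is used only in Section \ref{s:H}.

\begin{lemma}\label{lem:evol}
Every solution satisfies
\[\LL\|\II\|^2\leq-\frac2m\|\II\|^4\quad\text{and}\quad\LL\|H\|^2\leq-\frac2n\|H\|^4.\]
\end{lemma}
\begin{proof}
The claims are local and invariant under isometries of $\R^{n,m}$, so we may assume that $Du=0$ at the point and time in question. Up to terms of fourth order in $Du$, which do not contribute there, we have $g^{ij}=\delta_{ij}+u_i\cdot u_j$ and, by \eqref{eq:normal},
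\begin{align*}
\|\II\|^2&=u_{ij}\cdot u_{ij}+2(u_i\cdot u_k)(u_{ij}\cdot u_{kj})+(u_p\cdot u_{ij})(u_p\cdot u_{ij}),\\
\|H\|^2&=u_t\cdot u_t+(u_p\cdot u_t)(u_p\cdot u_t).
\end{align*}
Let $u^1,\dots,u^m$ be the components of $u$. Using \eqref{eq:L} and differentiating \eqref{eq:MCF}, we find at the point that
\[\LL u_{kl}=2(u_{ik}\cdot u_{jl})u_{ij},\qquad\LL u_t=0,\qquad\LL(\phi\,u^A_iu^B_j)=-2\phi\,u^A_{iq}u^B_{jq}\]
for any smooth function $\phi$. In terms of the symmetric matrices $h_A=D^2u^A$ this gives
\[\LL\|\II\|^2=-2u_{ijk}\cdot u_{ijk}+\sum_{A,B}\Big(4\tr(h_Ah_Bh_Ah_B)-4\tr(h_A^2h_B^2)-2\big(\tr(h_Ah_B)\big)^2\Big).\]
The first two terms in the bracket add up to $-2|h_Ah_B-h_Bh_A|^2\leq0$, and $\sum_A(\tr h_A^2)^2\geq\frac1m\|\II\|^4$. This proves the first claim. In the same way,
\[\LL\|H\|^2=-2u_{ti}\cdot u_{ti}-2(u_{pq}\cdot u_t)(u_{pq}\cdot u_t)\leq-\frac2n(u_{pp}\cdot u_t)^2=-\frac2n\|H\|^4.\qedhere\]
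\end{proof}

\section{Local estimates}\label{s:local}

We now bound a periodic solution on a compact set in terms of its initial data on a larger compact set. Periodicity serves only to ensure that extrema are attained, and no constant depends on the period.

\subsection{$C^0$ and curvature estimates}

\begin{lemma}\label{lem:two}
A periodic solution on $[0,T)$ satisfies $\|\II\|^2\leq\frac m{2t}$ for $t>0$, and
\begin{equation}\label{eq:barrier}
|X-P|^2\geq-2n|t-s|\quad\text{for all }X\in M_t,\ P\in M_s\text{ and }s,t\in[0,T).
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:evol} and the maximum principle on the torus, because $b=\frac m{2t}$ solves $b'=-\frac2mb^2$ and tends to infinity as $t\to0$.

For the second, fix $P\in M_s$ and consider $|X-P|^2+2n(t-s)$ for $t\geq s$. This function is annihilated by $\LL$, by \eqref{eq:dist}. It is nonnegative at $t=s$, since $u(\cdot,s)$ is $1$-Lipschitz. On compact time intervals $u$ is bounded, so the function is positive for large $|x|$. By the maximum principle it remains nonnegative.
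\end{proof}

\subsection{The gradient estimate}
The following lemma is the key step. Its proof takes place on a single time slice.

\begin{lemma}\label{lem:key}
Consider a periodic solution at a time $t>0$, and let $\kappa=\sqrt{m/(2t)}$. For every $P\in M_0$ we have
\[\|(X-P)^\perp\|\leq\sqrt{2nt}+\kappa\big(|X-P|^2+2nt\big)\quad\text{on }M_t.\]
\end{lemma}
\begin{proof}
Write $Y=X-P$ and consider $\Phi=\|Y^\perp\|-\kappa|Y|^2$ on $M_t$. By periodicity, $\|Y^\perp\|=O(|x|)$ and $|Y|^2=|x|^2+O(|x|)$ as $|x|\to\infty$, so $\Phi$ attains its maximum.

We claim that $\|Y^\perp\|\leq\sqrt{2nt}$ at a maximum point. We may suppose that $Y^\perp\neq0$ there, so that $\Phi$ is smooth nearby. For a tangent vector $V$ we have $\nabla_V^\perp Y^\perp=-\II(V,Y^\top)$ and $\nabla_V|Y|^2=2\ip V{Y^\top}$. Taking $V=Y^\top$ and using $\|\II\|\leq\kappa$,
\[0=\nabla_{Y^\top}\Phi\leq\|\II(Y^\top,Y^\top)\|-2\kappa|Y^\top|^2\leq-\kappa|Y^\top|^2.\]
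Hence $Y^\top=0$, and so $\|Y^\perp\|^2=-|Y|^2\leq2nt$ by \eqref{eq:barrier}, as claimed.

Using \eqref{eq:barrier} once more, we conclude that $\max\Phi\leq\sqrt{2nt}+2nt\kappa$.
\end{proof}

Applying this at two points of $M_0$ shows that a spacelike chord of $M_0$ has controlled normal part along $M_t$. This keeps the normal spaces away from the light cone.

\begin{proposition}\label{prop:grad}
There is a constant $c(n,m)>0$ such that every periodic solution satisfies \eqref{eq:grad}.
\end{proposition}
\begin{proof}
By continuity we may take $t>0$. Fix $x$ and put
\[X=X(x,t),\qquad\lambda=\|Du(x,t)\|,\qquad\sigma=\max_{|y-x|\leq\sqrt t}\|Du_0(y)\|.\]
Choose unit vectors $\theta\in\R^m$ and $e\in\R^n$ with $D(\theta\cdot u)=\lambda e$ at $(x,t)$. Then $\nu=(\lambda e,\theta)$ is normal to $M_t$ at $X$, and $\|\nu\|=\sqrt{1-\lambda^2}$.

Let $P$ and $Q$ be the points of $M_0$ over $x$ and $x+\sqrt t\,e$. Both $|X-P|^2$ and $|X-Q|^2$ are at most $t$. Lemma \ref{lem:key} and the triangle inequality in the normal space at $X$ therefore give
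\[\|(Q-P)^\perp\|\leq C\sqrt t,\qquad C=2\sqrt{2n}+(2n+1)\sqrt{2m}.\]
By the Cauchy--Schwarz inequality in the same space,
\[(\lambda-\sigma)\sqrt t\leq\lambda\sqrt t-\theta\cdot\big(u_0(x+\sqrt t\,e)-u_0(x)\big)=\ip{Q-P}\nu\leq C\sqrt t\sqrt{1-\lambda^2}.\]
Dividing by $\sqrt t$ and adding $1-\lambda\leq\sqrt{1-\lambda^2}$ yields $1-\sigma\leq(C+1)\sqrt{1-\lambda^2}$.
\end{proof}

\subsection{Higher order estimates}
Once the gradient is controlled, regularity up to $t=0$ is standard; compare \cite[Propositions 3.6 and 3.7]{Ecker}.

\begin{lemma}\label{lem:higher}
Suppose that a solution satisfies $1-\|Du\|^2\geq\tau>0$ on $\ov{B_R}\times[0,T)$, where $T<\infty$. Then $u$ and each of its derivatives are bounded on $B_{R/2}\times[0,T)$. The bounds depend only on $n,m,R,T,\tau$, the order of the derivative, and a bound for $u_0$ in a sufficiently high $C^k(\ov{B_R})$ norm.
\end{lemma}
\begin{proof}
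We use the Keller--Osserman type barrier $b=\Lambda(R^2-|x|^2)^{-2}$. As the eigenvalues of $g^{ij}$ lie in $[1,\tau^{-1}]$,
\[g^{ij}D^2_{ij}b\leq\frac{(4n+24)R^2}{\tau\Lambda}\,b^2.\]
Choose $\Lambda$ so large that the right-hand side is less than $\frac2mb^2$ and that $\|\II\|^2<b$ at $t=0$. Since $b\to\infty$ at $\partial B_R$, this last inequality can only fail for the first time at an interior point. There Lemma \ref{lem:evol} would give $0\leq\LL(\|\II\|^2-b)<0$. So $\|\II\|^2<b$ for all $t<T$. By \eqref{eq:hess} and \eqref{eq:MCF}, this bounds $D^2u$, $u_t$ and $u$ on $B_{3R/4}\times[0,T)$.

Comparing $Du$ with difference quotients of step $\sqrt{|t-s|}$ now gives
\[\|Du(x,t)-Du(x,s)\|\leq C\sqrt{|t-s|}\]
on a slightly smaller ball. Each component of $u$ thus solves the scalar, linear, uniformly parabolic equation $w_t=g^{ij}w_{ij}$, with coefficients bounded in $C^{\alpha;\frac\alpha2}$ for $\alpha=\frac12$.

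For such an equation, the local Schauder estimates \cite[Chapter IV, Theorem 10.1]{LSU} say the following. Bounds for the coefficients in $C^{k+\alpha;\frac{k+\alpha}2}$, for $w$ in $C^0$ and for $w(\cdot,0)$ in $C^{k+2+\alpha}$ give a bound for $w$ in $C^{k+2+\alpha;\frac{k+2+\alpha}2}$ over any smaller ball, up to $t=0$. Since $g^{ij}$ is a smooth function of $Du$, each application raises $k$ by one, and the lemma follows by induction.
\end{proof}

\section{Entire solutions}\label{s:entire}

The estimates of Section \ref{s:local} are now used twice: to solve the periodic problem, and to let the period tend to infinity. The first step is also covered by \cite{Xin,LS}.

\begin{lemma}\label{lem:periodic}
If $u_0$ is smooth, spacelike and periodic, then \eqref{eq:MCF} has a periodic solution on $[0,\infty)$.
\end{lemma}
\begin{proof}
A strongly parabolic quasilinear system on a torus, with smooth initial data, has a unique smooth solution for a short time \cite[Chapter 15, Section 7]{Taylor}. Let $[0,T)$ be the maximal interval on which there is a periodic solution of \eqref{eq:MCF}, and suppose that $T<\infty$. Since $\max\|Du_0\|<1$, Proposition \ref{prop:grad} bounds $1-\|Du\|^2$ away from zero, and Lemma \ref{lem:higher} then bounds all derivatives of $u$. So $u$ extends smoothly to $t=T$ and is spacelike there. Restarting the flow contradicts the maximality of $T$.
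\end{proof}

\begin{theorem}\label{thm:entire}
For every smooth spacelike $u_0:\R^n\to\R^m$, problem \eqref{eq:MCF} has a spacelike solution $u\in C^\infty(\R^n\times[0,\infty))$ which satisfies \eqref{eq:grad} and \eqref{eq:barrier}.
\end{theorem}
\begin{proof}
For each positive integer $k$ let
\[\psi_k(x)=\Big(k\sin\frac{x^1}k,\dots,k\sin\frac{x^n}k\Big),\qquad u_0^{(k)}=u_0\circ\psi_k.\]
The maps $u_0^{(k)}$ are periodic and converge to $u_0$ in $C^\infty_{\mathrm{loc}}$. As $\psi_k$ is $1$-Lipschitz and fixes the origin,
\[\max_{\ov{B_R}}\|Du_0^{(k)}\|\leq\max_{\ov{B_R}}\|Du_0\|<1\quad\text{for all }R\text{ and }k.\]
Let $u^{(k)}$ be the solutions given by Lemma \ref{lem:periodic}. On each set $\ov{B_R}\times[0,T]$, Proposition \ref{prop:grad} gives a positive lower bound for $1-\|Du^{(k)}\|^2$ which is independent of $k$. By Lemma \ref{lem:higher} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty_{\mathrm{loc}}(\R^n\times[0,\infty))$ to a spacelike solution of \eqref{eq:MCF}. The inequalities \eqref{eq:grad} and \eqref{eq:barrier} pass to the limit.
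\end{proof}

Taking $X\in M_t$ and $P\in M_0$ over the same point $x$ in \eqref{eq:barrier} gives $\|u(x,t)-u_0(x)\|\leq\sqrt{2nt}$. This completes the proof of Theorem \ref{thm:main}(a).

\section{Bounded mean curvature}\label{s:H}

It remains to prove Theorem \ref{thm:main}(b). The maps $u_0^{(k)}$ need not inherit a bound on the mean curvature, so throughout this section we work directly with the solution $u$ of Theorem \ref{thm:entire}.

\subsection{Behaviour at infinity}
The compactness we need comes from a variant of \cite[Proposition 1]{CY} and \cite[Lemma 5.1]{LL}.

\begin{lemma}\label{lem:proper}
Let $R,T>0$. Then $|X(x,t)-X(y,s)|^2\to\infty$ as $|y|\to\infty$, uniformly for $|x|\leq R$ and $s,t\in[0,T]$.
\end{lemma}
\begin{proof}
Choose $\e>0$ with $\|Du\|\leq1-2\e$ on $\ov{B_{R+1}}\times[0,T]$. Suppose that $r=|x-y|\geq1+nT/\e$, and let $x'$ be the point at distance $1$ from $x$ on the segment to $y$. Comparing both values with $u(x',t)$ and using \eqref{eq:barrier},
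\[\|u(x,t)-u(y,s)\|\leq1-2\e+\sqrt{(r-1)^2+2nT}\leq r-\e.\]
Hence $|X(x,t)-X(y,s)|^2\geq r^2-(r-\e)^2\geq\e r$.
\end{proof}

Fix $P\in M_0$ and put $f=|X-P|^2+2nt$. By \eqref{eq:dist}, \eqref{eq:barrier} and Lemma \ref{lem:proper},
\begin{equation}\label{eq:f}
\LL f=0,\qquad f\geq0,\qquad f\to\infty\text{ as }|x|\to\infty,\text{ uniformly for bounded }t.
\end{equation}

\subsection{A comparison principle}
For entire spacelike graphs $M$ and $N$, define $d(M,N)\in[0,\infty]$ by
\[d(M,N)^2=\sup\{-|X-Y|^2:X\in M,\ Y\in N\}.\]
Thus \eqref{eq:barrier} says that $d(M_s,M_t)^2\leq2n|t-s|$. We improve this by the two-point argument familiar from the avoidance principle for hypersurfaces. An elliptic version in indefinite signature is used to prove uniqueness of maximal submanifolds in \cite{CTT,LTW,SST}.

\begin{lemma}\label{lem:compare}
If $\|H\|\leq K$ on $M_0$, then $d(M_t,M_{t+h})\leq Kh$ for all $t,h\geq0$.
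\end{lemma}
\begin{proof}
Fix $h$. Let either $N_t=M_0$ and $\beta=K$, or $N_t=M_{t+h}$ and $\beta=0$. In both cases the mean curvature $H'$ and the normal velocity $V'$ of $N_t$ satisfy $\|H'-V'\|\leq\beta$. We claim that
\begin{equation}\label{eq:compare}
d(M_t,N_t)\leq d(M_0,N_0)+\beta t.
\end{equation}
The two cases together then give $d(M_t,M_{t+h})\leq d(M_0,M_h)\leq Kh$.

Let $\e>0$ and $\rho(t)=d(M_0,N_0)+\e+(\beta+\e)t$. For $X\in M_t$ and $Y\in N_t$ put
\[Z=|X-Y|^2+\rho^2\big(1+\e f(X,t)\big).\]
It is enough to show that $Z>0$, since \eqref{eq:compare} then follows on letting $\e\to0$. This holds at $t=0$. For each $T$ the set $\{Z\leq0,\ t\leq T\}$ is compact. Indeed, on this set $\e^3f\leq2n(T+h)$ by \eqref{eq:barrier}, so $X$ is bounded by \eqref{eq:f}; also $|X-Y|^2\leq0$, so $Y$ is bounded by Lemma \ref{lem:proper}. Hence, if $Z$ is not always positive, it first vanishes at some time $t>0$ and some pair $X,Y$, which minimises $Z$ at that time.

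Varying $Y$ shows that $X-Y$ is normal to $N_t$ at $Y$. As $Z=0$, it follows that
\begin{equation}\label{eq:error}
\ip{X-Y}{H'-V'}\geq-\beta\|X-Y\|=-\beta\rho\sqrt{1+\e f}\geq-\beta\rho(1+\e f).
\end{equation}
The orthogonal projection $T_XM_t\to T_YN_t$ does not decrease lengths, because normal spaces are negative definite. Its singular value decomposition therefore gives orthonormal bases $E_i$ of $T_XM_t$ and $E_i'$ of $T_YN_t$ with $\ip{E_i}{E_i'}\geq1$, that is $|E_i-E_i'|^2\leq0$, for each $i$. Move $X$ and $Y$ simultaneously along the geodesics with initial velocities $E_i$ and $E_i'$. Summing the second derivatives of $Z$ over $i$ gives
\[0\leq2\ip{X-Y}{H-H'}+2\sum_i|E_i-E_i'|^2+\e\rho^2\Delta f.\]
Moving $X$ and $Y$ along normal trajectories instead gives
\[0\geq\frac{dZ}{dt}=2\ip{X-Y}{H-V'}+2(\beta+\e)\rho(1+\e f)+\e\rho^2\frac{df}{dt}.\]
We subtract, and use $\LL f=0$ and \eqref{eq:error}, to reach the contradiction
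\[0\geq2\ip{X-Y}{H'-V'}+2(\beta+\e)\rho(1+\e f)>0.\qedhere\]
\end{proof}

\subsection{Decay of the mean curvature}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Along a normal trajectory, Lemma \ref{lem:compare} gives
\[-|X(t+h)-X(t)|^2\leq C_Hh^2.\]
Dividing by $h^2$ and letting $h\to0$ shows that $\|H\|^2\leq C_H$ at all times.

Now let $b(t)=(C_H^{-1}+\frac2nt)^{-1}$, so that $b'=-\frac2nb^2$, and let $\e,T>0$. Since $\|H\|$ is bounded, \eqref{eq:f} shows that $\|H\|^2-b-\e f$ attains its maximum on $\R^n\times[0,T]$. If this maximum were positive, it would occur at a point with $t>0$ and $\|H\|^2>b$. There Lemma \ref{lem:evol} would give
\[0\leq\LL\big(\|H\|^2-b-\e f\big)\leq-\frac2n\big(\|H\|^4-b^2\big)<0.\]
So $\|H\|^2\leq b+\e f$, and we let $\e\to0$.
\end{proof}

\end{document}
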